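\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bM}{\mathbb{M}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sol}{Sol}
\newcommand{\vol}{\mathrm{vol}}

\title{Oscillator modules and the first Kac--Weisfeiler conjecture\\ for simple restricted Lie algebras}
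\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the first Kac--Weisfeiler conjecture for all simple restricted Lie algebras over an algebraically closed field of characteristic $p>3$, and we list the maximal dimensions of simple modules for the four series of Cartan type. This settles in particular the test case $W(3)$. The proof rests on a degeneration of induced modules to multiples of the modular Segal--Shale--Weil representation, together with a decomposition of the resulting space of singular vectors under a commuting algebra.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The simple modules of a finite-dimensional Lie algebra $\g$ in characteristic $p>0$ have bounded dimension, as was shown by H.\,Zassenhaus, \cite{Za}. Let $M(\g)$ be the largest such dimension, and let $\ind\g$ be the least dimension of a stabilizer in the coadjoint representation. In 1971, B.\,Weisfeiler and V.\,Kac, \cite{WK}, conjectured that
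\begin{equation}
M(\g)=p^{\frac12(\dim\g-\ind\g)} \tag{KW1}
\end{equation}
for every restricted Lie algebra $\g$.

The formula is known for completely solvable algebras, \cite{WK}, and for solvable ones if $p>2$, \cite{St78}. It also holds if $p$ is large enough in terms of $\dim\g$, \cite{MST}, and it can fail without restrictedness, \cite{To}. A.\,Premet and S.\,Skryabin, \cite{PS}, proved the inequality $\geq$ in general, and proved equality whenever some linear form on $\g$ has a toral stabilizer. This covers the classical simple algebras as well as $W(1)$ and $W(2)$. The Hamiltonian algebras and the special algebras in an even number of variables were treated by Ya.\,Krylyuk, \cite{Kr84}, and the Poisson algebra by Skryabin, \cite{Sk}.

The remaining algebras of Cartan type have dimension greater than $p$, and their generic stabilizers are far from toral, so the general results above do not apply. The Jacobson--Witt algebra $W(3)$ is singled out as a test case for the conjecture in the recent article of C.\,Ma and A.\,Premet, \cite{MP}. We prove (KW1) for every simple restricted Lie algebra in characteristic $p>3$. To our knowledge this is new for $W(n)$ with $n\geq3$, for the contact algebras, and for the special algebras in an odd number of variables. The conjecture for arbitrary restricted Lie algebras is not settled here.

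Our method shares its use of the oscillator module with the work of L.\,K\v{r}i\v{z}ka and P.\,Somberg, \cite{KS}. For a parabolic subalgebra with Heisenberg nilradical, they realize the module induced from the Segal--Shale--Weil representation over a Weyl algebra, and they find its singular vectors by means of a commuting Howe dual algebra. In characteristic $p$ we first rescale the generators. The reduced enveloping algebra then degenerates to a reduced enveloping algebra of the semidirect product of a stabilizer with a Heisenberg algebra. Subtracting the Segal--Shale--Weil action produces a commuting algebra, which decomposes the singular vectors of a suitable induced module. This decomposition survives the deformation and yields summands of exactly the conjectured dimension. The use of one-parameter families of reduced enveloping algebras goes back to \cite{PS}, and our rescaling is modelled on the Kazhdan filtration.

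The article has four sections. Section \ref{sec:general} develops the degeneration for an arbitrary restricted Lie algebra and ends with the criterion in Theorem \ref{thm:criterion}. Section \ref{sec:cartan} describes the algebras of Cartan type in coordinates adapted to a torus. In Section \ref{sec:generic} we expand in characters of this torus and verify the criterion for the Witt, contact and special series. The indices are obtained along the way; they were studied in \cite{Kr86}, and we claim no novelty for their values. Section \ref{sec:main} treats the remaining algebras and contains the main result, Theorem \ref{thm:main}, followed by examples. The facts on the oscillator representation are collected in the appendix.

Everywhere $k$ is an algebraically closed field of characteristic $p>2$, and Lie algebras are finite-dimensional. From Section \ref{sec:cartan} on we assume $p>3$.

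\section{The structure of reduced enveloping algebras and induced modules}
\label{sec:general}

Let $\g$ be a restricted Lie algebra over $k$ with a basis $x_1,\dots,x_D$. The central elements $\zeta(x)=x^p-x^{[p]}$ of $U(\g)$ generate the polynomial algebra $Z_p=k[\zeta(x_1),\dots,\zeta(x_D)]$. For a field $F\supset k$ and a $p$-semilinear map $\theta\colon\g\to F$, we put
\[
U_\theta=(F\otimes U(\g))/(\zeta(x)-\theta(x);\ x\in\g).
\]
The ordered monomials with exponents less than $p$ form a basis of $U_\theta$. We call them restricted monomials.

For $\chi\in\g^*$ let $\omega(x,y)=\chi([x,y])$. Orthogonal complements $\perp$ are taken in $\g$ with respect to $\omega$, and $\g_\chi=\g^\perp$ is the stabilizer of $\chi$. We write
\[
r=\ind\g,\qquad d=d(\g)=\tfrac12(\dim\g-r).
\]
The following three facts are used without proof. For the first two see \cite{Za}, \cite{SF}, and for the third see \cite{PS}.
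\begin{enumerate}
\item[(F1)] The number $M(\g)$ is a power of $p$ and equals the PI degree of $U(\g)$. In particular, it does not increase on passing to subalgebras or quotients.
\item[(F2)] There is $0\neq\Phi\in Z_p$ such that $U(\g)[\Phi^{-1}]$ is an Azumaya algebra of degree $M(\g)$. Hence, if $\Phi(\theta)\neq0$, all simple modules of $U_\theta$ over an algebraic closure of $F$ have dimension $M(\g)$.
\item[(F3)] If $\g_\chi$ is a torus for some $\chi$, then $\dim\g_\chi=r$ and (KW1) holds.
\end{enumerate}

\begin{definition}
A form $\chi\in\g^*$ is \emph{regular} if $\dim\g_\chi=r$. It is \emph{general} if, in addition, the top homogeneous part of $\Phi$ does not vanish at $(\chi(x_1)^p,\dots,\chi(x_D)^p)$.
\end{definition}

The general forms make up a non-empty open set. For regular $\chi$, the restricted subalgebra $\g_\chi$ is abelian. Indeed, for $\eta\in\g^*$ the rank of $(\chi+c\eta)([\cdot\,,\cdot])$ is at most $2d$ for all $c\in k$, and this forces $\eta([\g_\chi,\g_\chi])=0$.

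Let us fix a general form $\chi$ and a restricted subalgebra $\q$ with $\chi([\q,\q])=0$. The choice $\q=0$ is allowed. We put $\q_\chi=\q\cap\g_\chi$ and choose a complement $V$ of $\g_\chi$ in $\g$ such that $\q=\q_\chi\oplus L$, where $L=\q\cap V$. Then $(V,\omega)$ is a symplectic space of dimension $2d$. The algebra $\g_\chi$ acts on $V\simeq\g/\g_\chi$ by elements of $\mathfrak{sp}(V)$, and we denote this action by $y\cdot v$.

By Jacobson's formula, the map $x\mapsto\chi(x^{[p]})$ is $p$-semilinear on $\q$ and on $\g_\chi$. We choose a $p$-semilinear map $\psi\colon\g\to k$ which agrees with it on both subspaces. Let $F=k((s))$ and
\[
\theta(x)=s^{-2p}\chi(x)^p-s^{-2}\psi(x).
\]
Since $\chi$ is general, the term of $\Phi(\theta)$ of lowest order in $s$ is non-zero, so (F2) applies to $U_\theta$. The elements $x^\circ=x-s^{-2}\chi(x)$ of $U_\theta$ satisfy
\begin{equation}\label{eq:circ}
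[x^\circ,y^\circ]=[x,y]^\circ+s^{-2}\omega(x,y),\qquad
(x^\circ)^p=(x^{[p]})^\circ+s^{-2}\big(\chi(x^{[p]})-\psi(x)\big).
\end{equation}
We set $\hat v=sv^\circ$ for $v\in V$ and $\hat y=y^\circ$ for $y\in\g_\chi$. Let $\cA$ be the $k[[s]]$-span of the restricted monomials in the elements attached in this way to a basis of $V$ and a basis of $\g_\chi$.

\begin{lemma}\label{lem:lattice}
The space $\cA$ is a subalgebra, it is free over $k[[s]]$, and it spans $U_\theta$ over $F$. In $\cA_0=\cA/s\cA$ we have
\begin{equation}\label{eq:limit}
[\hat v,\hat w]=\omega(v,w),\quad \hat v^p=0,\quad [\hat y,\hat v]=\widehat{y\cdot v},\quad [\hat y,\hat z]=0,\quad \hat y^p=\widehat{y^{[p]}}
\end{equation}
for all $v,w\in V$ and $y,z\in\g_\chi$.
\end{lemma}

\begin{proof}
For $x=v+y$ we have $x^\circ=s^{-1}\hat v+\hat y$. By \eqref{eq:circ},
\begin{gather*}
[\hat v,\hat w]=\omega(v,w)+s^2[v,w]^\circ,\qquad [\hat y,\hat v]=s[y,v]^\circ,\\
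\hat v^p=s^p(v^{[p]})^\circ+s^{p-2}\big(\chi(v^{[p]})-\psi(v)\big),
\end{gather*}
and the last two relations in \eqref{eq:limit} already hold in $U_\theta$. All right hand sides are $k[[s]]$-linear combinations of $1$ and the generators, so $\cA$ is closed under multiplication. Reduction modulo $s$ gives \eqref{eq:limit}, because $p>2$.
\end{proof}

By Appendix \ref{app}, the elements $\hat v$ generate a subalgebra $E\simeq\End\bS$ of $\cA_0$, where $\bS$ is the oscillator module of dimension $p^d$. Moreover, $y\in\g_\chi$ acts on $E$ as the commutator with a quadratic element $Q_y\in E$. We put
\[
y^\natural=\hat y-Q_y\in\cA_0.
\]

\begin{proposition}\label{prop:blocks}
Let $\tor\subset\g_\chi$ be a torus of dimension $e$.
\begin{enumerate}
\item[1)] The elements $y^\natural$ generate a central subalgebra $C$ of $\cA_0$, and $\cA_0=E\otimes C$. The restricted monomials in the $y^\natural$, with $y$ running through a basis of $\g_\chi$, form a basis of $C$.
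\item[2)] The subalgebra $C_\tor$ generated by the $y^\natural$ with $y\in\tor$ is a product of $p^e$ copies of $k$. Its primitive idempotents lift to central idempotents $\varepsilon_j$ of $\cA$, and each $\varepsilon_j\cA$ has rank $p^{2d+r-e}$.
\item[3)] We have $M(\g)\geq p^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) Each $y^\natural$ commutes with $E$. Since $\g_\chi$ is abelian, we have $[\hat y,Q_z]=[Q_y,Q_z]=0$. Hence the $y^\natural$ commute with each other, and so they are central. Substituting $\hat y=y^\natural+Q_y$ shows that the restricted monomials in the $y^\natural$ span $\cA_0$ over $E$. They are independent over $E$, because $\dim\cA_0=p^{2d+r}$.

2) The torus $\tor$ has a basis of elements $y$ with $y^{[p]}=y$. For such $y$, the element $Q_y^p-Q_y$ commutes with $E$ and is therefore a scalar. Thus $(y^\natural)^p-y^\natural=-(Q_y^p-Q_y)$ lies in $k$, which is a separable equation for $y^\natural$. By 1), the algebra $C_\tor$ has dimension $p^e$ and $\cA_0$ is free over it.

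Orthogonal idempotents lift to $\cA$, since $k[[s]]$ is complete. A lift $\varepsilon$ of a central idempotent is central, because $\varepsilon\cA(1-\varepsilon)$ and $(1-\varepsilon)\cA\varepsilon$ vanish by Nakayama's lemma.

3) The matrix units of $E$ lift to $\cA$ as well. So every $U_\theta$-module has dimension divisible by $p^d$, and we apply (F2).
\end{proof}

Part 3) is the lower bound of \cite{PS}. The upper bound comes from an induced module.

\begin{theorem}\label{thm:criterion}
A restricted Lie algebra $\g$ satisfies (KW1) in each of the following cases.
\begin{enumerate}
\item[1)] For some regular $\chi$, the stabilizer $\g_\chi$ contains a torus of codimension at most one.
\item[2)] For every $\chi$ in a Zariski dense subset of $\g^*$, there are a torus $\tor\subset\g_\chi$ and a restricted subalgebra $\h\subset\g$ consisting of $p$-nilpotent elements such that
\begin{equation}\label{eq:criterion}
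\h^\perp\subset\h+\tor.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
1) Over the set of regular forms, the stabilizers form a vector bundle of abelian restricted Lie algebras. The dimension of the maximal torus is the rank of the $r$-th iterate of the $p$-map, so it is lower semicontinuous. We may therefore assume that $\chi$ is general. Then (F2) and Proposition \ref{prop:blocks}\,2) give $M(\g)^2\leq p^{2d+1}$. The claim follows from (F1) and the lower bound.

2) We choose a general $\chi$ in the dense subset. The algebra $\h$ is nilpotent, so it has a subalgebra $\q$ which is a maximal $\omega$-isotropic subspace of $\h$. This is the Vergne polarization, whose construction \cite[1.12]{Di} does not depend on the characteristic. For $x\in\q$ we have $\omega(x^{[p]},\q)=\chi((\ad x)^p\q)=0$, so $\q$ is restricted.

We claim that $\q+\tor$ is maximal isotropic in $\g$. By \eqref{eq:criterion},
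\[
\g_\chi\subset\h^\perp=(\h\cap\h^\perp)+\tor\subset\q+\tor.
\]
Hence $(\q+\tor)^\perp\subset\h^{\perp\perp}=\h+\g_\chi=\h+\tor$. An element of $\h$ orthogonal to $\q$ lies in $\q$, which proves the claim. Since $\q\cap\tor=0$, we obtain
\[
\g_\chi=\q_\chi\oplus\tor,\qquad \dim\q=d+r-e,\qquad e=\dim\tor,
\]
and $L$ is Lagrangian in $V$.

We now carry out the previous construction for this $\q$. By \eqref{eq:circ} and the choice of $\psi$, the rule $x^\circ\mathbf 1=0$ for $x\in\q$ defines a one-dimensional $\q$-module with $p$-character $\theta|_\q$. The induced $U_\theta$-module has dimension $p^{d+e}$. Its $\cA$-submodule $\bM=\cA\mathbf 1$ is a free $k[[s]]$-module of rank $p^{d+e}$. Let $\bM_0=\bM/s\bM$, and consider the space of singular vectors
\[
\Sol=\{u\in\bM_0;\ \hat vu=0\text{ for all }v\in L\}.
\]
By Appendix \ref{app} we have $\bM_0\simeq\bS\otimes\Sol$, so $\dim\Sol=p^e$. The generator $\mathbf 1$ is singular, and therefore $E\mathbf 1\simeq\bS$ and $\Sol=C\mathbf 1$.

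An element $y\in\q_\chi$ preserves $L$. Hence $Q_y\mathbf 1$ is a singular vector in $E\mathbf 1$, that is, a multiple of $\mathbf 1$. As $\hat y\mathbf 1=0$, we get $y^\natural\mathbf 1\in k\mathbf 1$. Consequently $\Sol=C_\tor\mathbf 1$, and by dimension this is the regular representation of $C_\tor$. Each $\varepsilon_j\bM$ thus has rank $p^d$, and $F\otimes\varepsilon_j\bM$ is a $U_\theta$-module of dimension $p^d$. By (F2), $M(\g)\leq p^d$.
\end{proof}

\section{The Lie algebras of Cartan type}
\label{sec:cartan}

From now on $p>3$. For the definitions and basic properties of the algebras below we refer to \cite[Chapter 4]{St}.

\subsection{The geometry of the truncated polynomial ring}

Given a decomposition $n=a+m$, we write the truncated polynomial ring in $n$ variables as
\[
\cO=k[u_1,\dots,u_a]/(u_j^p-1)\otimes R,\qquad R=k[b_1,\dots,b_m]/(b_i^p).
\]
Let $\m$ be the maximal ideal of $R$ and let $N=m(p-1)$. For $m\geq1$ we have $N\geq4$. We denote by $\int\varphi$ the coefficient of $b_1^{p-1}\cdots b_m^{p-1}$ in the $u$-independent term of $\varphi\in\cO$. The pairing $\int\varphi\varphi'$ is non-degenerate, and on $R$ the annihilator of $\m^j$ is $\m^{N+1-j}$.

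The Witt algebra $W=W(n)=\Der\cO$ contains the torus $\tor$ spanned by the $u_j\,\partial/\partial u_j$. Its weights form the $\mathbb F_p$-span $\Lambda\subset\tor^*$ of the dual basis. An element of weight $\lambda\in\Lambda$ has the form
\[
x=u^\lambda(f+g),\qquad f\in R\otimes\tor,\quad g=\sum_{i=1}^m g_i\partial_i\in\Der R,
\]
where $\partial_i=\partial/\partial b_i$. Its divergence with respect to
\[
\vol=db_1\wedge\dots\wedge db_m\wedge\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_a}{u_a}
\]
is $u^\lambda(\lambda(f)+\dv g)$, where $\dv g=\sum_i\partial_ig_i$.

Let $P\subset W$ be the span of all $u^\lambda(f+g)$ with $f\in\m\otimes\tor$ and all $g_i\in\m^2$. It consists of the derivations which map $\m^j\cO$ into $\m^{j+1}\cO$ for every $j\geq0$. Hence $P$ is a $\tor$-stable restricted subalgebra of $p$-nilpotent elements, and
\begin{equation}\label{eq:tP}
R\otimes\tor\subset\tor+P.
\end{equation}

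Let $W_{(0)}$ be the stabilizer of the maximal ideal of $\cO$, so that $W=W_{(0)}\oplus\tor\oplus\sum_ik\partial_i$. The automorphisms of $\cO$ form a smooth algebraic group $G$ with Lie algebra $W_{(0)}$.

\subsection{The special and contact algebras}

For $m\geq1$, the form $\vol$ becomes the standard volume form in the coordinates $b_1/(u_1\cdots u_a)$, $b_2,\dots,b_m$, $u_1-1,\dots,u_a-1$. The algebra $S(n)$ consists of the divergence-free elements of $W$. The simple algebra $S(n)^{(1)}$, $n\geq3$, consists of those $x$ for which $\iota_x\vol$ is exact. Equivalently, it is the annihilator of the closed $1$-forms $\eta$ under the pairing $\int\eta(x)$.

Here $\tor^*$ is identified with the span of the forms $du_j/u_j$. By Cartan's formula, a closed $1$-form of weight $\lambda\neq0$ is exact, that is, equal to $u^\lambda(\psi\lambda+d\psi)$ with $\psi\in R$. A closed $1$-form of weight zero is the sum of a constant $c\in\tor^*$ and a closed $1$-form on $R$. In particular $\tor\subset S(n)^{(1)}$.

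The stabilizer $G_{\vol}\subset G$ of $\vol$ is smooth, with Lie algebra $S(n)\cap W_{(0)}$. Indeed, the orbit map of $\vol$ takes values in the exact $n$-forms. Its differential is onto this space, because $\dv W_{(0)}=\dv W$.

For odd $n$, let $\alpha_0$ be the standard contact form and let $H=\ker\alpha_0\subset W$. The contact algebra $K=K(n)$ is the normalizer of $H$ in $W$, and $W=K\oplus H=K+W_{(0)}$. The corresponding simple algebra is $K(n)^{(1)}=[K,K]$.

\subsection{Description of the coadjoint representation}

To $I\in\Sigma=R\otimes\tor^*$ we attach the $1$-form $\alpha_I=\sum_jI_j\,du_j/u_j$ and the linear form $\chi_I(x)=\int\alpha_I(x)$ on $W$. This form vanishes on all non-zero weight spaces, so $\tor$ stabilizes it. The associated form $\omega$ pairs weight $\lambda$ with weight $-\lambda$.

\begin{lemma}\label{lem:form}
For $x=u^\lambda(f+g)$ and $x'=u^{-\lambda}(f'+g')$ we have
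\[
\omega(x,x')=-\int\Big(\sum_{i=1}^mA_ig_i'+B(f')\Big),
\]
where $A_i=I(\partial_if)$ and $B=g(I)+(\dv g+\lambda(f))I+I(f)\lambda\in R\otimes\tor^*$.
\end{lemma}

\begin{proof}
The component of $[x,x']$ in $R\otimes\tor$ is $g(f')-g'(f)-\lambda(f)f'-\lambda(f')f$. We apply $\int I(\cdot)$ and integrate the first term by parts.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $m\geq1$, and let $(\g,\Gamma)$ be $(W(n),G)$ or $(S(n)^{(1)},G_{\vol})$. Let $\Sigma^\circ\subset\Sigma$ be a non-empty open set such that $\g_{\chi_I}\subset R\otimes\tor$ for $I\in\Sigma^\circ$. Then the $\Gamma$-conjugates of the forms $\chi_I|_\g$, $I\in\Sigma^\circ$, contain a dense open subset of $\g^*$.
\end{lemma}

\begin{proof}
We show that the map $\Gamma\times\Sigma\to\g^*$ has a surjective differential at $(1,I)$. Suppose that $x\in\g$ annihilates the image of the differential. Then $\omega(x,\operatorname{Lie}\Gamma)=0$, and $\chi_J(x)=0$ for all $J\in\Sigma$. In particular $\omega(x,\partial_i)=\chi_{\partial_iI}(x)=0$, and $\omega(x,\tor)=0$ holds for every $x$. Since $\operatorname{Lie}\Gamma+\tor+\sum_ik\partial_i$ contains $\g$, we get $x\in\g_{\chi_I}\subset R\otimes\tor$. The equations $\chi_J(x)=0$ now give $x=0$.
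\end{proof}

\section{Generic linear forms and their stabilizers}
\label{sec:generic}

We verify \eqref{eq:criterion} with $\h=\g\cap P$ for $\chi=\chi_I$. Since $\h$ is $\tor$-stable, the space $\h^\perp$ is graded by $\Lambda$, and it is enough to consider its homogeneous elements $x=u^\lambda(f+g)$.

We begin with $W(n)$. We take $a=m+1$ if $n=2m+1$, and $a=m+2$ if $n=2m+2$. For generic $I$, the elements $I,\partial_1I,\dots,\partial_mI$ form an $R$-basis of $R\otimes\tor^*$ if $n$ is odd. If $n$ is even, they do so after we add a constant $\kappa\in\tor^*$. We write
\[
\lambda=\lambda^0I+\sum_i\lambda^i\partial_iI+\lambda^*\kappa,\qquad \rho_\lambda=2\lambda^0-\sum_i\partial_i\lambda^i,
\]
where all starred terms are omitted for odd $n$.

Let $\Sigma_W$ be the set of those generic $I$ for which, for all $0\neq\lambda\in\Lambda$, the element $\rho_\lambda$ ($n$ odd) or $\lambda^*$ ($n$ even) is a unit of $R$. These are finitely many open conditions, and each of them can be met. This is clear if $n$ is even or $m=0$. Otherwise we choose a basis $\epsilon_0,\dots,\epsilon_m$ of $\tor^*$ with $\epsilon_1=\lambda$. For $I=\epsilon_0+\sum_ib_i\epsilon_i+\frac12b_1^2\epsilon_1$ we then find $\rho_\lambda=(1+b_1)^{-2}$. Hence $\Sigma_W$ is a non-empty open set.

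The element $f$ is determined by its coordinates
\[
\varphi=I(f),\qquad f_i=(\partial_iI)(f),\qquad f_*=\kappa(f).
\]
Let $B_0,B_i,B_*$ be the coefficients of $B$ in the chosen basis. A direct substitution in Lemma \ref{lem:form} gives
\begin{equation}\label{eq:system}
\begin{gathered}
A_i=\partial_i\varphi-f_i,\qquad B_i=g_i+\lambda^i\varphi,\qquad B_*=\lambda^*\varphi,\\
B_0=\rho_\lambda\varphi+\lambda^*f_*+\sum_i\big(\partial_iB_i-\lambda^iA_i\big).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:W}
Let $I\in\Sigma_W$ and $\chi=\chi_I$. Then $W_\chi$ lies in $R\otimes\tor$ and has dimension $(a-m)p^m$. If $m\geq1$, then $P^\perp\subset P+\tor$.
\end{lemma}

\begin{proof}
We have $x\in W_\chi$ if and only if $B$ and all $A_i$ vanish. For $\lambda\neq0$, the system \eqref{eq:system} gives $\varphi=0$, then $f_*=0$, and then $x=0$. For $\lambda=0$ it gives $g=0$ and $f_i=\partial_i\varphi$, with $\varphi$ and $f_*$ arbitrary. This proves the first claim.

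Now let $x\in P^\perp$. This means that $A_i\in\m^{N-1}$ and $B\in\m^N\otimes\tor^*$. If $\lambda=0$, then $g_i=B_i\in\m^N$, and $x\in\tor+P$ by \eqref{eq:tP}. If $\lambda\neq0$, then
\[
\lambda^*\varphi\in\m^N,\qquad \rho_\lambda\varphi+\lambda^*f_*\in\m^{N-1}.
\]
For either parity of $n$, it follows that $\varphi$ and $f_*$ lie in $\m^{N-1}$. Hence $g_i\in\m^{N-1}$ and $f_i\in\m^{N-2}$. As $N\geq4$, we obtain $x\in P$.
\end{proof}

\begin{lemma}\label{lem:K}
Let $n=2m+1$ with $m\geq1$. For $\chi$ in a dense subset of $K^*$, there are $\tor$ and $\h$ as in Theorem \ref{thm:criterion}\,2). Moreover, $\omega$ is non-degenerate on $[\tor,K]$, this space has dimension $p^n-p^m$, and $\dim K_\chi=p^m$.
\end{lemma}

\begin{proof}
We identify $K^*$ with the space of linear forms on $W$ vanishing on $H$. These are the forms $\chi=\int w\alpha_0(\cdot)$ with $w\in\cO$. Suppose that $w$ is a unit. Then $H$ is the largest $\cO$-submodule of $W$ killed by $\chi$. We have $\omega(K,H)=0$, and the restriction of $\omega$ to $H$ is the non-degenerate form $-\int w\,d\alpha_0(\cdot\,,\cdot)$. Hence $K$ is the orthogonal complement of $H$ in $W$. Thus $\chi$ determines both $H$ and $K$, compatibly with the action of $G$.

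The map $G\times K^*\to W^*$ has a surjective differential at $(1,\chi)$. Indeed, an element $x$ annihilating its image lies in $H$ and satisfies $\omega(x,W_{(0)})=0$. Since $W=W_{(0)}+K$ and $\omega(x,K)=0$, we get $x=0$. By Lemmas \ref{lem:dense} and \ref{lem:W}, every $\chi$ in a dense open subset of $K^*$ is therefore $G$-conjugate to some $\chi_I$ with $I\in\Sigma_W$. So we may assume that $\chi=\chi_I$, that $H=\ker\alpha_I$, and that $K$ is the orthogonal complement of $H$.

By Lemma \ref{lem:form}, the condition $x\in K$ now reads $A_i=B_i=0$ for $i=1,\dots,m$, that is,
\[
f_i=\partial_i\varphi,\qquad g_i=-\lambda^i\varphi.
\]
Thus $\tor\subset K$, and each weight space of $K$ is parametrized by $\varphi\in R$. For $x,x'\in K$ of opposite weights, \eqref{eq:system} gives
\[
\omega(x,x')=-\int\rho_\lambda\varphi\varphi'.
\]
This proves the assertions on $[\tor,K]$ and $K_\chi$.

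Let $\h=K\cap P$. It contains every $x\in K$ with $\varphi\in\m^2$. If $x\in\h^\perp$ has weight $\lambda\neq0$, then $\rho_\lambda\varphi\in\m^{N-1}$, and so $x\in\h$. If $x\in K$ has weight zero, then $g=0$, and $x\in\tor+\h$ by \eqref{eq:tP}.
\end{proof}

For $S(n)^{(1)}$ we take $a=m$ if $n=2m$, and $a=m+1$ if $n=2m+1$. For generic $I$, the elements $\partial_1I,\dots,\partial_mI$ form an $R$-basis of $R\otimes\tor^*$, after we add a constant $\kappa$ if $n$ is odd. For $c\in\tor^*$ we write $c=\sum_ic^i\partial_iI+c^*\kappa$, where starred terms are now omitted for even $n$. We put
\[
\sigma(c)=\sum_i\partial_ic^i\quad(n\text{ even}),\qquad \sigma(c)=c^*\quad(n\text{ odd}).
\]
Let $\Sigma_S$ be the set of those generic $I$ for which $\sigma(\lambda)$ is a unit for all $0\neq\lambda\in\Lambda$, and for which the linear map $c\mapsto\sigma(c)\bmod\m^2$ is injective. These are again open conditions.

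Each of them can be met. For even $n$ we take $I=\sum_i(b_i+\frac12b_i^2)\epsilon_i$, where $\epsilon_1,\dots,\epsilon_m$ is a basis of $\tor^*$. For odd $n$ we take $I=\sum_i(b_i\epsilon_i+\frac12b_i^2\kappa)$, where $\epsilon_1,\dots,\epsilon_m,\kappa$ is a basis. In the corresponding coordinates $c_i,c_*$ of $c$ we get
\[
\sigma(c)=-\sum_ic_i(1+b_i)^{-2}\qquad\text{and}\qquad \sigma(c)=c_*-\sum_ic_ib_i,
\]
respectively. Both maps are injective modulo $\m^2$, and a prescribed $\lambda$ can be taken as $\epsilon_1$ or $\kappa$, respectively. Hence $\Sigma_S$ is a non-empty open set.

\begin{lemma}\label{lem:S}
Let $\g=S(n)^{(1)}$ with $n\geq3$, let $I\in\Sigma_S$, and put $\chi=\chi_I|_\g$ and $\h=\g\cap P$. Then $\h^\perp\subset\h+\tor$ and $\g_\chi\subset R\otimes\tor$. The dimension of $\g_\chi$ is $p^m-1$ if $n=2m$, and $2p^m-2$ if $n=2m+1$.
\end{lemma}

\begin{proof}
We keep the notation $f_i=(\partial_iI)(f)$ and $f_*=\kappa(f)$. For divergence-free $x,x'$, integration by parts gives $\omega(x,x')=-\int d\alpha_I(x,x')$. Further,
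\[
\iota_xd\alpha_I=u^\lambda\Big(g(I)-\sum_if_i\,db_i\Big).
\]
Let $x\in\h^\perp$. Then this $1$-form is the sum of a closed form and a form annihilating $P$. By the description of closed forms, there are $\psi\in R$ and $c\in\tor^*$ such that
\begin{equation}\label{eq:S}
g_i\equiv\psi c^i,\qquad \psi c^*\equiv0\pmod{\m^N}.
\end{equation}
Here $\psi=1$ if $\lambda=0$. If $\lambda\neq0$, then $c=\lambda$ and also $f_i\equiv-\partial_i\psi\pmod{\m^{N-1}}$.

In all cases we have $\psi\sigma(c)\in\m^{N-1}$. For odd $n$ this is part of \eqref{eq:S}. For even $n$ it follows by substituting these congruences into $\dv g+\lambda(f)=0$.

If $\lambda=0$, we conclude that $c=0$, because $N-1\geq2$. So $g_i\in\m^N$, and $x\in\tor+\h$ by \eqref{eq:tP}. If $\lambda\neq0$, we conclude that $\psi\in\m^{N-1}$. So $g_i\in\m^{N-1}$ and $f_i\in\m^{N-2}$. For odd $n$ we also get $\lambda^*f_*=-\dv g-\sum_i\lambda^if_i\in\m^{N-2}$, where $\lambda^*$ is a unit. Hence $x\in\h$.

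For $x\in\g_\chi$ all the congruences above become equalities. They give $x=0$ if $\lambda\neq0$, and $g=0$ if $\lambda=0$. Thus $\g_\chi$ consists of the $f\in R\otimes\tor$ such that $\sum_if_i\,db_i$ is closed and $\int c(f)=0$ for all $c\in\tor^*$. The closed $1$-forms on $R$ make up a space of dimension $p^m-1+m$, and $f_*$ contributes a further $p^m$ if $n$ is odd. The $a$ integral conditions are independent on this space. Indeed, suppose that $\int c(f)$ vanishes identically on it. Testing with arbitrary $f_*$ ($n$ odd) or with exact forms ($n$ even) gives $\sigma(c)=0$, and so $c=0$. The dimension formulas follow.
\end{proof}

\begin{theorem}\label{thm:WSK}
The algebras $W(n)$, $S(n)^{(1)}$, $K(n)$ and $K(n)^{(1)}$ satisfy (KW1).
\end{theorem}

\begin{proof}
For $W(1)$ and $W(2)$ we have $m=0$. The stabilizer in Lemma \ref{lem:W} is then $\tor$, and (F3) applies. For the other Witt algebras, for $S(n)^{(1)}$ and for $K(n)$, the hypothesis of Theorem \ref{thm:criterion}\,2) holds by Lemmas \ref{lem:dense}, \ref{lem:W}, \ref{lem:K} and \ref{lem:S}. Here we use that the hypothesis is invariant under automorphisms.

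Finally, $K'=K(n)^{(1)}$ contains $[\tor,K]$, so $d(K')\geq d(K)$ by Lemma \ref{lem:K}. By (F1) and Proposition \ref{prop:blocks}\,3),
\[
p^{d(K)}\leq p^{d(K')}\leq M(K')\leq M(K)=p^{d(K)}.\qedhere
\]
\end{proof}

\section{Simple modules of maximal dimension}
\label{sec:main}

It remains to consider the Hamiltonian algebras and the Melikian algebra. The first case is known, cf.\ \cite{Kr84}, \cite{Sk}. We include a short proof by a standard deformation.

\begin{lemma}\label{lem:H}
The algebra $\g=H(2m)^{(2)}$ satisfies (KW1), and $2d(\g)=p^{2m}-p^m$.
\end{lemma}

\begin{proof}
Let $\cP$ be the truncated polynomial ring in $x_1,\dots,x_m,y_1,\dots,y_m$ with the standard Poisson bracket, so that $\g=\{\cP,\cP\}/k$. Consider the associative $k[t]$-algebra with the relations $x_i^p=y_i^p=0$ and $[x_i,y_j]=t\delta_{ij}$, the other commutators being zero. It is free over $k[t]$. With the bracket $t^{-1}[\cdot\,,\cdot]$, it is a Lie algebra with special fibre $\cP$ and generic fibre $\mathfrak{gl}(p^m)$. Polynomial identities of its enveloping algebra specialize to $t=0$. So (F1), together with (F3) for $\mathfrak{gl}(p^m)$, gives
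\[
M(\g)\leq M(\cP)\leq p^{\frac12(p^{2m}-p^m)}.
\]

We put $u_i=1+x_i$ and $b_i=u_iy_i$. Then $\{u^\lambda\varphi,u^{-\lambda}\varphi'\}=\sum_i\lambda_i\partial_i(\varphi\varphi')$ for $\varphi,\varphi'\in R$. Let $\chi(\varphi)=\int\varphi\sum_ic_ib_i$, where the $c_i\in k$ are independent over $\mathbb F_p$. This form kills the constants, and
\[
\omega(u^\lambda\varphi,u^{-\lambda}\varphi')=-\Big(\sum_i\lambda_ic_i\Big)\int\varphi\varphi'.
\]
So $\omega$ is non-degenerate on the sum of the spaces $u^\lambda R$ with $\lambda\neq0$, which lies in $\{\cP,\cP\}$. Hence $2d(\g)\geq p^{2m}-p^m$, and Proposition \ref{prop:blocks}\,3) completes the proof.
\end{proof}

\begin{lemma}\label{lem:M}
For $p=5$, the restricted Melikian algebra $\g$ satisfies (KW1).
\end{lemma}

\begin{proof}
We take $a=2$ and $m=0$. By \cite[Section 4.3]{St}, the algebra $\g=W\oplus\cO\oplus\widetilde W$ is $\mathbb Z/3$-graded with $W$ in degree zero, and it has dimension $125$. We need the brackets
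\begin{gather*}
[X,\widetilde Y]=\widetilde{[X,Y]}+2\dv_u(X)\widetilde Y,\qquad [X,\varphi]=X(\varphi)-2\dv_u(X)\varphi,\\
[\varphi,\widetilde Y]=\varphi Y,\qquad [\varphi,\varphi']=2\big(\varphi'\widetilde X_\varphi-\varphi\widetilde X_{\varphi'}\big).
\end{gather*}
Here $\dv_u$ is the divergence with respect to $du_1\wedge du_2$, and $X_\varphi=\varphi_{u_1}\partial_{u_2}-\varphi_{u_2}\partial_{u_1}$. With $\delta=(1,1)$, the weight spaces for $\tor$ are
\[
\g_\lambda=u^\lambda\tor\oplus ku^{\lambda+2\delta}\oplus u^{\lambda-2\delta}\,\widetilde\tor.
\]

Choose $c\in\tor^*$ not proportional to any non-zero $\lambda\in\Lambda$. Define $\chi(u^{-2\delta}\widetilde\eta)=c(\eta)$ for $\eta\in\tor$, and let $\chi$ vanish on all other summands. By the grading, the only non-zero pairings are those of $W$ with $\widetilde W$ and of $\cO$ with $\cO$. For $\xi,\eta\in\tor$ they are
\begin{align*}
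\omega(u^\lambda\xi,u^{-\lambda-2\delta}\widetilde\eta)&=\lambda(\xi)c(\eta)-\lambda(\eta)c(\xi),\\
\omega(u^{\lambda+2\delta},u^{-\lambda+2\delta})&=4(\lambda_1c_2-\lambda_2c_1).
\end{align*}
Hence $\omega$ is non-degenerate on $\bigoplus_{\lambda\neq0}\g_\lambda$. The same then holds for a generic form $\chi$ vanishing on this sum.

The five-dimensional algebra $\g_0$ is not abelian, because $[u^{2\delta},u^{-2\delta}\widetilde\eta]=\eta$. So such a generic $\chi$ satisfies $\tor\subset\g_\chi$ and $\dim\g_\chi\leq3$. The index is odd. Either it equals $1$, or it equals $3$ and this $\chi$ is regular. In both cases Theorem \ref{thm:criterion}\,1) applies.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\g$ be a simple restricted Lie algebra over an algebraically closed field of characteristic $p>3$. Then
\[
M(\g)=p^{\frac12(\dim\g-\ind\g)}.
\]
For the algebras of Cartan type, the values are as follows.
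\[
\begin{array}{lll}
\g & & 2\log_pM(\g)\\[1mm] \hline\\[-3mm]
W(2m+1) & m\geq0 & (2m+1)p^{2m+1}-p^m\\
W(2m+2) & m\geq0 & (2m+2)p^{2m+2}-2p^m\\
S(2m)^{(1)} & m\geq2 & (2m-1)(p^{2m}-1)-p^m+1\\
S(2m+1)^{(1)} & m\geq1 & 2m(p^{2m+1}-1)-2p^m+2\\
H(2m)^{(2)} & m\geq1 & p^{2m}-p^m\\
K(2m+1)^{(1)} & m\geq1 & p^{2m+1}-p^m
\end{array}
\]
\end{theorem}

\begin{proof}
By the classification of Block--Wilson and Premet--Strade, \cite{BW}, \cite{PSt}, the algebra $\g$ is classical, or one of the algebras in the table, or the restricted Melikian algebra with $p=5$. In the classical case, a form which vanishes on all root vectors and on none of the coroots has a toral stabilizer, so (F3) applies. The other cases are Theorem \ref{thm:WSK} and Lemmas \ref{lem:H} and \ref{lem:M}.

The dense sets used in Section \ref{sec:generic} contain regular forms, so the stabilizer dimensions found there are the indices. The table follows from $\dim W(n)=np^n$ and $\dim S(n)^{(1)}=(n-1)(p^n-1)$.
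\end{proof}

We close with the three smallest cases in three variables.
\begin{enumerate}
\item[1)] For $W(3)$ we have $m=1$. Take $I=\epsilon_0+b\epsilon_1$, where $\epsilon_0,\epsilon_1$ is a basis of $\tor^*$ and $\epsilon_1$ is not proportional to a non-zero element of $\Lambda$. Then $\rho_\lambda=3\lambda^0$, so $I\in\Sigma_W$. If $e_0,e_1$ is the dual basis of $\tor$, the stabilizer consists of the vector fields
\[
(\varphi-b\,\partial_b\varphi)e_0+(\partial_b\varphi)e_1,\qquad \varphi\in k[b]/(b^p).
\]
It is the sum of $\tor$ and a $p$-nilpotent algebra of dimension $p-2$, and
\[
M(W(3))=p^{\frac12(3p^3-p)}.
\]
The induced module in the proof of Theorem \ref{thm:criterion} is here a direct sum of $p^2$ pairwise non-isomorphic simple modules of this dimension.
\item[2)] For the contact algebra, $M(K(3)^{(1)})=p^{\frac12(p^3-p)}$.
\item[3)] For the special algebra, $M(S(3)^{(1)})=p^{p^3-p}$.
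\end{enumerate}

\appendix
\section{The Segal--Shale--Weil representation in characteristic $p$}
\label{app}

Let $(V,\omega)$ be a symplectic space of dimension $2d$ over $k$. Let $E$ be the associative algebra generated by $V$ with the relations $[v,w]=\omega(v,w)$ and $v^p=0$. Given a Lagrangian subspace $L$, we choose a Darboux basis $P_1,\dots,P_d,Z_1,\dots,Z_d$ with $P_i\in L$. Then $E$ acts on the oscillator module
\[
\bS=k[z_1,\dots,z_d]/(z_i^p)
\]
by $P_i\mapsto\partial/\partial z_i$ and $Z_i\mapsto z_i$. This module is simple and $\dim E\leq p^{2d}$, so $E\simeq\End\bS$. The vectors of $\bS$ killed by $L$ are the constants. Hence every $E$-module is the tensor product of $\bS$ with its subspace of vectors killed by $L$.

For $u,v,w\in V$ we have
\[
\big[\tfrac12(vw+wv),u\big]=\omega(w,u)v+\omega(v,u)w.
\]
Since $p$ is odd, the operators on the right span $\mathfrak{sp}(V)$ and identify it with $S^2V$. Symmetrization therefore defines an $\mathfrak{sp}(V)$-equivariant linear map $Y\mapsto Q_Y$ from $\mathfrak{sp}(V)$ to $E$ such that
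\[
[Q_Y,v]=Yv,\qquad [Q_Y,Q_{Y'}]=Q_{[Y,Y']}.
\]
The resulting action of $\mathfrak{sp}(V)$ on $\bS$ is the modular Segal--Shale--Weil representation.

\end{document}
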